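\documentclass[a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\m}{\mathfrak m}
\newcommand{\vv}{\bar v}

\begin{document}

\title{Non-uniqueness of the Gibbs dynamics for inviscid shell models of turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The inviscid GOY and SABRA models have stationary solutions distributed
according to the Gibbs measure of the energy. We address their uniqueness.
For the standard parameters, the Liouville operator is not essentially
skew-adjoint and has infinite deficiency indices. When the shell ratio is at
least 12, the stationary Gibbs solutions form an infinite dimensional convex
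set, and the Cauchy problem loses uniqueness instantly for almost every
initial datum. We also prove that thermal noise is amplified polynomially in
the inviscid limit.
\end{abstract}

\section{Introduction}

The equations of an ideal fluid formally preserve the Gaussian measures built
from their quadratic invariants. For the 2D Euler equation and the enstrophy
measure this was studied in \cite{AFH}, and a stationary solution was
constructed in \cite{AC}; see also \cite{Fl}. These constructions use
compactness. They give a stochastic process, and they do not tell whether the
initial datum determines the motion. One would like to know whether the
stationary solution is unique, and whether the Liouville operator on
cylindrical functions is essentially skew-adjoint. For the Euler equation
these questions are long-standing; see \cite{AF} and
\cite[Open Question 27]{GP}.

The same questions arise for shell models. Let $k_n=k_0\lambda^n$ with
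$\lambda>1$, let $a,b,c$ be real with $a\ne0$ and $a+b+c=0$, and consider
\begin{equation}\label{eul}
 \dot u_n+B_n(u)=0,\qquad u_n\in\mathbb C,\quad n\ge1,\qquad u_{-1}=u_0=0 .
\end{equation}
The GOY model \cite{G,OY} has
\[
 B_n(u)=i\big(ak_{n+1}\bar u_{n+1}\bar u_{n+2}+bk_n\bar u_{n-1}\bar u_{n+1}
 +ck_{n-1}\bar u_{n-2}\bar u_{n-1}\big),
\]
and the SABRA model \cite{Sabra} has
\[
 B_n(u)=-i\big(ak_{n+1}\bar u_{n+1}u_{n+2}+bk_n\bar u_{n-1}u_{n+1}
 -ck_{n-1}u_{n-2}u_{n-1}\big).
\]
We put
\[
 \beta=2\max(|b|,|c|)/|a|\ \ge1 .
\]
The standard parameters for 3D turbulence are $\lambda=2$ and $b=c=-a/2$, for
which $\beta=1$.

For finite energy solutions of \eqref{eul} we refer to \cite{CLT}, and for
blow-up to \cite{Kim}. The Gibbs measure $\mu^\nu$ of the energy is carried by
data of infinite energy. Bessaih and Ferrario \cite{BF} proved that the viscous
model with thermal noise is well posed for $\mu^\nu$-almost every datum. By
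letting viscosity and noise vanish along a subsequence, they obtained a
$\mu^\nu$-stationary solution of \eqref{eul}. Similar existence results are in
\cite{BF2,Mo}, and in \cite{Mo} uniqueness is expected to fail for a related
model. Non-uniqueness is known for particular finite energy data in the dyadic
model \cite{BFM}. Simulations of turbulent shell models indicate that
vanishing noise leaves a finite randomness at large scales \cite{Ma,BMEG}. To
our knowledge, neither of the two uniqueness questions has been decided for
\eqref{eul} and $\mu^\nu$, for any value of the parameters.

We obtain the following results, for both models and every $\nu>0$.
\begin{itemize}
\item If $\lambda\ge2\beta$, which includes the standard parameters, the
Liouville operator is not essentially skew-adjoint. Every complex number is an
eigenvalue of infinite multiplicity of its adjoint (Theorem \ref{T1}).
\item In the same range, take viscosity of order $\ep$ and thermal noise of
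order $\sqrt\ep$. Given the initial datum, each shell has at any positive time
a mean conditional variance at least of order $\ep^\delta$. Here $\delta<1$,
and $\delta\to0$ as $\lambda\to\infty$ (Theorem \ref{T2}).
\item If $\lambda\ge12\beta^{4/3}$, the trajectories themselves are not
unique. There is a $\mu^\nu$-stationary solution which branches immediately
from almost every datum. Moreover, for every $T$ there are two
$\mu^\nu$-stationary solutions with the same law on $[0,T]$ and different time
correlations (Theorem \ref{T3}).
\end{itemize}
We do not prove the third result for $\lambda=2$. Nor do we reach $\delta=0$,
which would be spontaneous stochasticity of the particular limit taken in
\cite{BF}.

The idea is that an error in the Liouville equation located at shell $N$ can
be cancelled by a small correlation between the shells $N+1$ and $N+2$. This
creates errors only at higher shells, and iteration sends them to infinity.
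The linear prototype is Berezanskii's theorem on Jacobi matrices with rapidly
growing entries \cite[Chapter VII]{Be}. Moving a defect to smaller scales is
also the principle of convex integration for transport equations
\cite{MS,BCD}. There the vector field is constructed together with the
density, whereas here it is prescribed. We work in the Wiener chaos
decomposition, as is done for the Burgers generator in \cite{GuP}.

Section \ref{S2} fixes the notation and estimates a single triad. Section
\ref{S3} contains the iteration and the result on the Liouville operator.
Section \ref{S4} treats the stochastic viscous model, and Section \ref{S5} the
trajectories of the inviscid one.

\section{Functional setting}\label{S2}

\subsection{Gibbs measure of the energy}

Under $\mu^\nu$ the $u_n$ are independent, centred, rotation invariant complex
Gaussian variables with $\E|u_n|^2=2/\nu$. We multiply the unknown by a
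suitable imaginary constant and time by a positive constant. This removes the
factors $i$ from the equations and reduces us to
\[
 a=1,\qquad b+c=-1,\qquad k_n=\lambda^n,\qquad \E|u_n|^2=1 .
\]
We write $\mu$ for the resulting measure, $\|\cdot\|_p$ for the norm of
$L^p(\mu)$, and $\|\cdot\|=\|\cdot\|_2$. The Liouville operator, that is the
derivative along the vector field, becomes
\begin{equation}\label{L}
 L=\sum_{m\ge2}k_mL_m,\qquad
 L_m=\bar y\bar z\,\partial_x+b\,\bar x\bar z\,\partial_y
     +c\,\bar x\bar y\,\partial_z+\text{c.c.}
\end{equation}
Here $(x,y,z)=(u_{m-1},u_m,u_{m+1})$ for GOY and
$(x,y,z)=(u_{m-1},u_m,\bar u_{m+1})$ for SABRA. We call these the variables of
triad $m$. The two models need not be distinguished any further.

\subsection{Spaces and operators}

Let $FC_b^\infty$ be the space of smooth cylindrical functions which are
bounded together with their derivatives, and let $FPol$ be the space of
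cylindrical polynomials. On both, $L$ is skew-symmetric in $L^2(\mu)$.

For a shell variable $x$, multiplication by $x$ equals
$\partial_x^*+\bar\partial_x$. The number operator is
$\cN_x=\partial_x^*\partial_x+\bar\partial_x^*\bar\partial_x$, and we write
$\cN_n$ when $x=u_n$. A function has \emph{degree $q$ at shell $n$} if
$\cN_nf=qf$.

Let $E_N$ be the conditional expectation given $u_1,\dots,u_N$, which is the
mean if $N\le0$. A function has \emph{level} $N\ge1$ if $f=(E_N-E_{N-1})f$.
The operator $L$ raises levels by at most $2$. By skew-symmetry it also lowers
them by at most $2$.

We shall use hypercontractivity \cite[Chapter 5]{J}: a polynomial of total
degree at most $d$ satisfies
\begin{equation}\label{hyp}
 \|f\|_4\le3^{d/2}\|f\| .
\end{equation}
Set
\[
 \sigma(q_1,q_2,q_3)=(q_1+q_2)^2(q_3+1)+(q_1+q_3)^2(q_2+1).
\]

\begin{lemma}\label{triad}
Let $x,y,z$ be the variables of triad $m$.

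(i) We have $L_m=(V_x-V_x^*)+b(V_y-V_y^*)+c(V_z-V_z^*)$. The operator $V_x$
sends the degrees $(q_1,q_2,q_3)$ in $(x,y,z)$ to $(q_1-1,q_2+1,q_3+1)$, with
squared norm at most $q_1(q_2+1)(q_3+1)$. The operators $V_y,V_z$ are obtained
by permuting the variables.

(ii) For $f\in FPol$,
\[
 \|L_mf\|^2\le\beta^2\langle f,\sigma(\cN_x,\cN_y,\cN_z)f\rangle .
\]
If $f$ has a definite degree in $y$ and in $z$, the right hand side can be
divided by $2$.
\end{lemma}

\begin{proof}
(i) Substitute $\bar x=\bar\partial_x^*+\partial_x$, and likewise for $y,z$,
in \eqref{L}. Since $1+b+c=0$, we get the formula with
\[
 V_x=C_1\partial_x+C_2\bar\partial_x,\qquad
 C_1=\bar\partial_y^*\bar\partial_z^*,\quad C_2=\partial_y^*\partial_z^* .
\]
The bound follows from $C_1C_1^*+C_2C_2^*\le\cN_y\cN_z$.

(ii) Write $L_m=-bL'-cL''$, where
$L'=\bar z(\bar y\partial_x-\bar x\partial_y)+\text{c.c.}$ and $L''$ is
obtained by exchanging $y$ and $z$. For fixed $z$, $L'$ is an antisymmetric
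linear vector field on $\mathbb R^4$ of norm $|z|$. It therefore preserves the
eigenspace $\{\cN_x+\cN_y=q\}$ and has norm at most $q|z|$ there. Hence
$\|L'f\|\le\|z(\cN_x+\cN_y)f\|$.

From $z=\partial_z^*+\bar\partial_z$ we get
$\|zh\|^2\le2\langle h,(\cN_z+1)h\rangle$, and the factor $2$ is not needed if
$h$ has a definite degree in $z$. We treat $L''$ in the same way and use
$\|L_mf\|^2\le\frac{\beta^2}2(\|L'f\|^2+\|L''f\|^2)$.
\end{proof}

\subsection{The equations}

A solution of \eqref{eul} is a path in $\mathbb C^{\mathbb N}$ whose
components are $C^1$ and satisfy the equations.

\begin{definition}
A \emph{Gibbs solution} on an interval $I$ is a probability measure $P$ on
$C(I;\mathbb C^{\mathbb N})$, carried by solutions of \eqref{eul}, under which
$u(t)$ has law $\mu$ for every $t\in I$. It is \emph{stationary} if
$I=\mathbb R$ and $P$ is invariant under time translations. We denote by
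$P_\xi$ the conditional law given $u(0)=\xi$.
\end{definition}

A stationary Gibbs solution exists by \cite[Theorem 4.2]{BF}. Under any Gibbs
solution, integration of $\frac d{dt}|u_n|^p$ gives
$\E\sup_{[0,T]}|u_n|^p\le C_p(1+Tk_n)$ for all $p\ge2$. So the paths are
continuous in the norm $(\sum k_n^{-2\alpha}|u_n|^2)^{1/2}$ for every
$\alpha>0$.

Three operations preserve the class of Gibbs solutions. The first is
\emph{time reversal}, $u(t)\mapsto-u(-t)$. The second is \emph{gluing}: two
Gibbs solutions on adjacent intervals are made conditionally independent given
the value at the common endpoint. The third is \emph{periodization}: we glue
copies of a Gibbs solution on an interval of length $\ell$ along the whole
line, and then translate time by an independent variable, uniform in
$[0,\ell]$. The result of periodization is stationary.

We also need the superposition principle in $\mathbb R^\infty$
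\cite[Theorem 7.1]{AT}, in the following case. Let $(g_t)_{t\in[0,T]}$ be
uniformly bounded probability densities with respect to $\mu$ such that
\begin{equation}\label{cont}
 \langle g_t,h\rangle=\langle g_0,h\rangle+\int_0^t\langle g_s,Lh\rangle\,ds,
 \qquad t\in[0,T],\ h\in FC_b^\infty .
\end{equation}
Then there is a probability measure on solutions of \eqref{eul} on $[0,T]$
under which $u(t)$ has law $g_t\mu$ for every $t$.

Equation \eqref{cont} is the weak form of the Liouville equation $\cD g=0$,
where $\cD=\partial_t+L$.

\section{The Liouville operator}\label{S3}

\begin{theorem}\label{T1}
Let $\lambda\ge2\beta$, and let $L^*$ be the adjoint in $L^2(\mu)$ of $L$ with
domain $FC_b^\infty$ or $FPol$. Then $\ker(L^*-\zeta)$ is infinite dimensional
for every $\zeta\in\mathbb C$. In particular, $iL$ has deficiency indices
$(\infty,\infty)$. Moreover, the Liouville equation has non-zero weak
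solutions in $C(\mathbb R;L^2(\mu))$ with compact support in time.
\end{theorem}

We define a correction step, show that it contracts a weighted norm, and then
iterate it.

\subsection{The correction step}\label{S31}

Fix $N\ge1$ and let $x,y,z$ be the variables of triad $N+1$, so that $x=u_N$.
Put $X=|x|^2-1$, $Y=|y|^2-1$ and $Z=|z|^2-1$. Each of these has norm $1$ and
degree $2$. The \emph{errors} $R$ of level $N$ and their \emph{correctors}
$\Gamma R$ are
\begin{align*}
 \text{type 1:}&& R&=Fx+G\bar x,&
   \Gamma R&=(F\bar y\bar z+Gyz)/k_{N+1},\\
 \text{type 2:}&& R&=FX,&
   \Gamma R&=F\,(xyz+\bar x\bar y\bar z)/(2k_{N+1}),
\end{align*}
where $F,G$ are polynomials in $u_1,\dots,u_{N-1}$.

We say that $R$ has \emph{word} $w=q_1\cdots q_{N-1}$ if $F$ and $G$ have
degree $q_n$ at shell $n$ for all $n<N$. If $R$ has type $e$ and $e'=e-1$,
then the list of degrees of $\Gamma R$ is $we'11$, and
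\begin{equation}\label{norm}
 \|\Gamma R\|^2=\|R\|^2/(e\,k_{N+1}^2).
\end{equation}
Errors with different $(w,e)$ are orthogonal, and so are their correctors. We
extend $\Gamma$ linearly and define the new error
\[
 SR=R+L\Gamma R .
\]
Only the triads $m\le N+3$ act on $\Gamma R$. We divide them into three
groups.

\medskip\noindent\emph{Triad $N+1$.}
Put $S_0R=R+k_{N+1}L_{N+1}\Gamma R$. We have
\begin{gather*}
 L_{N+1}(\bar y\bar z)=x(b|z|^2+c|y|^2),\\
 L_{N+1}(xyz)=|yz|^2+b|xz|^2+c|xy|^2 .
\end{gather*}
Since $b+c=-1$, the old error cancels:
\begin{equation}\label{S0}
 S_0R=\begin{cases}
 R\,(cY+bZ)&\text{for type 1},\\
 F\,(-bY+cXY+YZ+bXZ-cZ)&\text{for type 2}.
 \end{cases}
\end{equation}
All these terms have type 2. In the order written, their words are $w1,w10$
and $w0,w2,w02,w20,w00$.

\medskip\noindent\emph{Triads $N+3$ and $N+2$.}
Call their contribution $A_+R$. They act on the degrees $(1,0,0)$ and
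$(1,1,0)$ respectively. By Lemma \ref{triad}(i), $A_+R$ is a sum of errors of
type 1 with words
\[
 we'101,\quad we'02,\quad we'20,\quad we'00 .
\]
The squared norms of their correctors are at most
$\lambda^{-4}\|\Gamma R\|^2$ times $1$, $2$, $2b^2$ and $c^2$. Each of these
words determines $w$ and $e$.

\medskip\noindent\emph{Triads $m\le N$.}
On errors of type $e$, let $A_{e,0}$ be the contribution of $m=N$, let
$A_{e,1}$ be that of $m=N-1$, and let $A_{e,2}$ be that of all $m\le N-2$. We
set these operators to zero on the other type. They produce errors of type 1
and level $N+2$. The new words are obtained from $we'1$ by changing each of the
letters in positions $m-1,m,m+1$ by $\pm1$.

\medskip
We compare words letter by letter, aligned at their right ends and padded with
zeros on the left. Let
\[
 \vv=\cdots66554433 ,
\]
and call $w$ \emph{admissible} if $w\le\vv22$. Every step appends letters not
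larger than $2$. It raises an old letter by at most one, and only when it also
appends two letters. Hence the space $\mathcal R$ of finite sums of errors
with admissible words is preserved by $S$. It is also preserved by $\Gamma$,
since $\Gamma R$ is an error of type 1 with word $we'1$. Both operators
strictly increase the level.

\subsection{A weighted estimate}

For a word $w=\cdots q''q'q$, let $w^-$ be $w$ without its last letter. Put
\[
 s_0(w)=\sigma(q,1,1),\quad s_1(w)=\sigma(q',q,1),\quad
 s_2(w)=\sigma(q'',q',q)+\tfrac13s_2(w^-),
\]
with $s_2=0$ on the empty word. These functions increase with each letter. We
give the two types the weights
\[
 W_1=64+s_0+s_1+s_2,\qquad W_2=220+6s_0+5s_1+3s_2 .
\]
The first two terms of the series $s_2(\vv)$ add up to $392+501/3=559$. Raising
all letters by one multiplies each term by at most
$(9/7)^2\cdot5/4<2.07$. Therefore
\begin{equation}\label{729}
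 s_2(\vv)\le559/(1-2.07/9)\le729 .
\end{equation}
In particular, $W_1$ and $W_2$ are bounded above and below on admissible words.

Let $\tau\ge1$. For $R=\sum R_{w,e}\in\mathcal R$, with $N$ denoting the level
of $R_{w,e}$, set
\[
 |R|_\tau^2=\sum_{w,e}\tau^{2N}\,W_e(w)\,\|\Gamma R_{w,e}\|^2 .
\]

\begin{proposition}\label{contr}
For $\lambda\ge2$, $\tau\ge1$ and $R\in\mathcal R$,
\[
 |SR|_\tau\le0.999\,\beta\max\big(2\tau/\lambda,\ 4\tau^4/\lambda^2\big)\,|R|_\tau .
\]
\end{proposition}

\begin{proof}
We first take $\lambda=2$ and $\beta=\tau=1$. The values of $\sigma$ on letters
at most $2$ are the following; note that $\sigma$ is symmetric in its last two
arguments.
\[
\begin{array}{c|cccccc}
 (q_2,q_3)&(0,0)&(0,1)&(0,2)&(1,1)&(1,2)&(2,2)\\\hline
 q_1=0&0&1&4&4&11&24\\
 q_1=1&2&6&12&16&30&54\\
 q_1=2&8&17&28&36&59&96
\end{array}
\]
For an admissible word $w=\cdots q'q$, they give
\begin{equation}\label{ineq}
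\begin{gathered}
 \sigma(q',q,0)\le s_1/2,\qquad \sigma(q',q,2)\le2s_1+3,\qquad
 \sigma(q,0,0)\le s_0/4,\\
 \sigma(q,0,1)\le s_0/2-1,\qquad \sigma(q,0,2)\le s_0,\qquad
 \sigma(q,1,2)\le2s_0+3 .
\end{gathered}
\end{equation}
Below, $s_j$ always means $s_j(w)$ for the old word $w$, and $w'$ is a new
word. We bound $|SR|_1^2$ by a sum of the $\|\Gamma R_{w,e}\|^2$ with explicit
coefficients.

\medskip\noindent\emph{Step 1: new errors of type 2.}
These come from \eqref{S0}. By \eqref{norm}, each term multiplies the squared
norm of the corrector by the factor in the next table. The last column follows
from \eqref{ineq}.
\[
\begin{array}{c|l|c|l}
 e&w'&\text{factor}&\text{upper bound for }W_2(w')\\\hline
 1&w1 &1/32 &316+5s_0+3s_1+s_2\\
 1&w10&1/128&274+3s_0/2+s_1+s_2/3\\\hline
 2&w0 &1/16 &244+5s_0/2+3s_1/2+s_2\\
 2&w2 &1/16 &460+10s_0+6s_1+s_2\\
 2&w02&1/16 &491+3s_0+s_1/2+s_2/3\\
 2&w20&1/64 &332+3s_0+2s_1+s_2/3\\
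 2&w00&1/64 &249+3s_0/4+s_1/2+s_2/3
\end{array}
\]
A word ending in $1$ arises only in the first row. Any other word arises in at
most two rows, and within a row it determines $w$. By the Cauchy--Schwarz
inequality we may thus add the rows after doubling all factors except the
first. The resulting coefficient of $\|\Gamma R_{w,e}\|^2$ is at most
\begin{equation}\label{c2}
\begin{aligned}
 14.16+0.180\,s_0+0.110\,s_1+0.037\,s_2&\qquad(e=1),\\
 167.54+2.055\,s_0+1.079\,s_1+0.313\,s_2&\qquad(e=2).
\end{aligned}
\end{equation}

\medskip\noindent\emph{Step 2: new errors of type 1.}
Say that an operator $A$ has \emph{gain} $\gamma$ if
$\|\Gamma AR\|^2\le\sum\gamma(w)\|\Gamma R_{w,e}\|^2$, the sum running over the
types on which $A$ acts. By Section \ref{S31}, $A_+$ has gain
$(1+2+\frac12+\frac14)/16=15/64$.

For $R$ of level $N$ and $m\le N$, the corrector of $k_mL_m\Gamma R$ has norm
$2^{m-N-3}\|L_m\Gamma R\|$. By Lemma \ref{triad}(ii), $A_{e,1}$ has gain
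$\sigma(q',q,e')/256$. By the improved form of the same bound, $A_{e,0}$ has
gain $\sigma(q,e',1)/128$. Finally,
\[
 \Big(\sum_{j\ge0}2^{-5-j}\|L_{N-2-j}\Gamma R\|\Big)^2
 \le2^{-10}\Big(\sum_{j\ge0}(3/4)^j\Big)
 \sum_{j\ge0}3^{-j}\|L_{N-2-j}\Gamma R\|^2 ,
\]
where $L_m=0$ for $m<2$. So $A_{e,2}$ has gain $s_2/256$. Each $A_{e,j}$ sends
different levels to different levels, so these bounds hold on all of
$\mathcal R$.

The next table lists the gains, simplified by \eqref{ineq}. It also lists the
possible last two letters of $w'$ and a word which dominates $w'$; both are
read off from Section \ref{S31}, Lemma \ref{triad}(i) and $w\le\vv22$. The
bounds for $s_2(w')$ and $W_1(w')$ follow from \eqref{729} and the recursion
for $s_2$. The last column assigns a constant $\kappa_A$ to each operator.
\[
\begin{array}{c|c|l|l|c|c|c}
 A&\text{gain}&\text{ending}&w'\le&s_2(w')\le&W_1(w')\le&\kappa_A\\\hline
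 A_+&15/64&01&\vv221101&18&102&216\\
    &     &00,02&\vv22102&36&147&\\
    &     &20&\vv22120&50&135&\\\hline
 A_{1,0}&(s_0-2)/256&10&\vv2310&103&177&200\\
        &           &12&\vv2112&70&200&\\
 A_{1,1}&s_1/512&11&\vv3311&161&257&450\\
 A_{1,2}&s_2/256&01&\vv01&139&223&245\\\hline
 A_{2,0}&s_0/128&00,02,20,22&\vv22&301&460&500\\
 A_{2,1}&s_1/256&01&\vv3301&110&194&1000\\
        &       &21&\vv22&301&460&\\
 A_{2,2}&s_2/256&11&\vv22&301&460&680
\end{array}
\]
We claim that every $w'$ satisfies
\begin{equation}\label{CS}
 W_1(w')\sum_{A\text{ can produce }w'}\kappa_A^{-1}\le1 .
\end{equation}
If only one operator can produce $w'$, this is visible in the table. Two or
more can do so only for the endings $01$, $11$, $00$, $02$ and $20$. These
cases are covered by
\begin{align*}
 102\big(\tfrac1{216}+\tfrac1{245}+\tfrac1{1000}\big)&<1,&
 194\big(\tfrac1{245}+\tfrac1{1000}\big)&<1,\\
 257\big(\tfrac1{450}+\tfrac1{680}\big)&<1,&
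 147\big(\tfrac1{216}+\tfrac1{500}\big)&<1 .
\end{align*}
By \eqref{CS} and the Cauchy--Schwarz inequality, the part of type 1 in
$|SR|_1^2$ is at most $\sum_A\kappa_A\|\Gamma AR\|^2$.

\medskip\noindent\emph{Step 3: conclusion.}
We multiply each gain by $\kappa_A$ and add \eqref{c2}. The total coefficient
of $\|\Gamma R_{w,e}\|^2$ is at most
\begin{align*}
 63.3+0.962\,s_0+0.989\,s_1+0.995\,s_2&\le0.998\,W_1\qquad(e=1),\\
 218.2+5.962\,s_0+4.986\,s_1+2.970\,s_2&\le0.998\,W_2\qquad(e=2).
\end{align*}
Since $0.998<0.999^2$, this proves the case $\lambda=2$, $\beta=\tau=1$.

In general $|b|,|c|\le\beta/2$. A term which raises the level by one carries
the ratio of wavenumbers $\lambda^{-1}$. Every other term raises it by at most
four and carries a ratio $\lambda^{-j}$ with $j\ge2$. So each norm bound used
above is multiplied by at most $\beta\max(2\tau/\lambda,4\tau^4/\lambda^2)$.
\end{proof}

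\subsection{Solutions of the Liouville equation}

Let $\tau_0=1.0001$. We use two choices of an exponent $p$ and a rate $\tau$:
\begin{align*}
 &\text{(A)}& \lambda&\ge2\beta,& p&=2,& \tau&=\tau_0\sqrt{\lambda/(2\beta)};\\
 &\text{(B)}& \lambda&\ge12\beta^{4/3},& p&=4,& \tau&=\tau_0\lambda^{1/4}.
\end{align*}
In both cases $1<\tau<\lambda$ and
\[
 \vartheta:=0.999\,(p-1)\,\beta\max(2\tau/\lambda,4\tau^4/\lambda^2)
 \le0.999\,\tau_0^4<1 .
\]
Fix $n\ge1$ and $\zeta\in\mathbb C$. The constants $C$ below depend on neither
of them. By the equations, $R_1=(\zeta+L)u_n$ belongs to $\mathcal R$ and has
levels between $n-1$ and $n+2$. Define
\[
 d_0=u_n,\qquad d_j=\Gamma R_j,\qquad R_{j+1}=(S+\zeta\Gamma)R_j\quad(j\ge1).
\]
Then
\begin{equation}\label{tele}
 (\zeta+L)(d_0+\dots+d_j)=R_{j+1}.
\end{equation}
The levels of $R_j$ are at least $n+j-2$, and those of $d_j$ are at least
$n+j$. Moreover, $d_j$ has total degree at most $2j+1$ and depends
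polynomially on $\zeta$.

By \eqref{norm} and the boundedness of the weights,
\[
 |R_1|_\tau\le C\tau^n(1+|\zeta|/k_n),\qquad
 |\Gamma R_j|_\tau\le Ck_{n+j}^{-1}|R_j|_\tau .
\]
Let $d_{j,N}$ be the component of level $N$ of $d_j$. Proposition \ref{contr}
gives
\begin{equation}\label{dj}
 (p-1)^j\|d_{j,N}\|\le C\vartheta^j\tau^{n-N}\Pi(|\zeta|/k_n),
\end{equation}
where
\[
 \Pi(r)=\prod_{l\ge0}(1+Cr\lambda^{-l})\le e^{C\log^2(2+r)} .
\]
Put $\rho^\zeta_N=\sum_{j\le N-n}d_{j,N}$. By Lemma \ref{triad}(ii),
$\|Ld_{j,N}\|\le Ck_N(j+1)^{3/2}\|d_{j,N}\|$. Hence \eqref{dj}, together with
\eqref{hyp} when $p=4$, yields
\begin{equation}\label{rz}
 \|\rho_N^\zeta\|_p+k_N^{-1}\|L\rho_N^\zeta\|_p
 \le C\tau^{n-N}\Pi(|\zeta|/k_n).
\end{equation}
In particular $\rho^\zeta=\sum_{N\ge n}\rho_N^\zeta=\sum_jd_j$ converges in
$L^2(\mu)$. A cylindrical function $h$ is orthogonal to $R_{j+1}$ for large
$j$, so \eqref{tele} gives
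\begin{equation}\label{eig}
 \langle\rho^\zeta,Lh\rangle=\zeta\langle\rho^\zeta,h\rangle,
 \qquad h\in FC_b^\infty\cup FPol .
\end{equation}

We now superpose these eigenfunctions. By a \emph{bump} we mean a non-zero
function $\chi\in C_c^\infty(\mathbb R)$, $\chi\ge0$, of the form
$\chi(t)=\int e^{i\omega t}\hat\chi(\omega)\,d\omega$ with
$|\hat\chi(\omega)|\le Ce^{-\sqrt{|\omega|}/C}$. An example is
$e^{-1/(t(1-t))}1_{(0,1)}(t)$.

\begin{proposition}\label{rho}
Assume (A) or (B), and let $\chi$ be a bump. For every $n\ge1$ there are real
polynomials $\rho_N(t)$, $N\ge n$, with the following properties.

(i) $\rho_N$ has level $N$ and total degree at most $2N+1$. It is smooth in
$t$ and vanishes when $k_nt\notin\operatorname{supp}\chi$. The first one is
$\rho_n=\chi(k_nt)\Re u_n$.

(ii) The remainder $r_N=\cD(\rho_n+\dots+\rho_N)$ satisfies $E_{N-2}r_N=0$.

(iii) With $C$ independent of $n$, $N$ and $t$,
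\[
 \|\rho_N\|_p+k_N^{-1}\|\cD\rho_N\|_p+k_N^{-1}\|r_N\|_p\le C\tau^{n-N}.
\]
The sum $\rho=\sum_N\rho_N$ is a weak solution of $\cD\rho=0$.
\end{proposition}

\begin{proof}
Set
\[
 \rho_N(t)=\Re\int\hat\chi(\omega)\,e^{i\omega k_nt}\rho_N^{i\omega k_n}\,d\omega .
\]
Since $\rho_N^\zeta$ is a polynomial in $\zeta$, this is a finite linear
combination of derivatives of $\chi(k_nt)$ with coefficients in $FPol$. This
gives (i).

The function $(1+|\omega|)\,\Pi(|\omega|)\,|\hat\chi(\omega)|$ is integrable.
So \eqref{rz} gives the bounds on $\rho_N$ and $\cD\rho_N$, and \eqref{eig}
shows that $\rho$ is a weak solution.

If $h$ is a polynomial in $u_1,\dots,u_{N-2}$, then $Lh$ depends only on
$u_1,\dots,u_N$. Therefore
$\langle r_N,h\rangle=\partial_t\langle\rho,h\rangle-\langle\rho,Lh\rangle=0$,
which is (ii). It follows that
$r_N=(1-E_{N-2})\sum_{l=N-3}^N\cD\rho_l$, where $\rho_l=0$ for $l<n$. This
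gives the bound on $r_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Use (A). By \eqref{eig}, $L^*\rho^\zeta=\zeta\rho^\zeta$. The component of
lowest level of $\rho^\zeta$ is $u_n$, so the eigenfunctions obtained for
$n=1,2,\dots$ are linearly independent. The last assertion follows from
Proposition \ref{rho}.
\end{proof}

\section{Stochastic viscous shell models}\label{S4}

In our normalization, the approximation used in \cite[Section 4]{BF} is the
diffusion $u^\ep$ with generator
\[
 L+\ep Q,\qquad Q=-\sum_nk_n^2\cN_n .
\]
It is obtained by adding to \eqref{eul} the damping $\ep k_n^2u_n$ and the
white noise which keeps $\mu$ invariant. By \cite[Section 3]{BF}, it has a
unique strong solution for $\mu$-almost every datum, and the Galerkin
approximations converge to it almost surely. We take $u^\ep(0)$ with law
$\mu$. For a finite dimensional equation with Lipschitz drift, the conditional
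variance below would be $O(\ep)$.

\begin{theorem}\label{T2}
Let $\lambda\ge2\beta$ and $\delta=\log(2\beta/\tau_0)/\log\lambda<1$. For
every $n\ge1$ and $T>0$ there is $C$ such that, for all small $\ep>0$,
\[
 \E\operatorname{Var}\big(\Re u_n^\ep(T)\,\big|\,u^\ep(0)\big)
 \ge C^{-1}\ep^{\delta}.
\]
\end{theorem}

\begin{proof}
Choose $N$ with $k_N\le1/\ep<k_{N+1}$. For small $\ep$ we have $N>n$. Apply
Proposition \ref{rho} in case (A), with a bump supported in $[0,\infty)$ such
that $\chi(k_nT)=1$. Put $F=\rho_n+\dots+\rho_N$ and $h=\Re u_n$. Then
$F(0)=0$ and $\langle F(T),h\rangle=1/2$.

Consider the Galerkin system with $M\ge N+2$ shells. Its generator acts on $F$
as $L+\ep Q$. Let $f(t,\xi)$ be the expectation of $h(u(T))$ given $u(t)=\xi$,
and let $V_M$ be the mean conditional variance of $h(u(T))$ given $u(0)$. The
function $f$ is smooth for $t<T$ and solves the backward Kolmogorov equation.
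It\^o's formula for the square integrable martingale $f(t,u(t))$ gives
\[
 V_M=2\ep\int_0^T\|(-Q)^{1/2}f(t)\|^2\,dt .
\]
Since $\|f(t)\|\le\|h\|$, a spatial cutoff allows us to test the backward
equation against the polynomial $F$. We obtain
\[
 \tfrac12=\int_0^T\langle f,\ r_N-\ep QF\rangle\,dt .
\]
The levels of $r_N$ are at least $N-1$, and $-Q\ge k_{N-1}^2$ on these levels.
Hence $\|(-Q)^{-1/2}r_N\|\le C\tau^{-N}$. Also
\[
 \ep^2\|(-Q)^{1/2}F\|^2\le\ep^2(2N+1)\sum_{l\le N}k_l^2\|\rho_l\|^2
 \le CN\tau^{-2N}.
\]
The Cauchy--Schwarz inequality now gives $1\le CN\tau^{-2N}V_M/\ep$. Since
$\ep\lambda^N\ge1/\lambda$ and $\lambda^{-N}\ge\ep$,
\[
 V_M\ge\frac{\tau_0^{2N}}{CN(2\beta)^N}
 \ge C^{-1}\lambda^{-\delta N}\ge C^{-1}\ep^\delta ,
\]
uniformly in $M$.

As $M\to\infty$, the variables $h(u(T))$ converge almost surely, and they all
have the same Gaussian law. So they converge in $L^2$, and $V_M$ tends to the
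quantity in the statement.
\end{proof}

\section{Inviscid shell models}\label{S5}

\begin{theorem}\label{T3}
Let $\lambda\ge12\beta^{4/3}$.

(a) There is a stationary Gibbs solution $P$ such that, for $\mu$-almost every
$\xi$ and every $T>0$, the restriction of $P_\xi$ to $[0,T]$ is not a Dirac
mass. In particular, for almost every datum, \eqref{eul} has more than one
solution on every interval $[0,T]$.

(b) For every $T>0$ there are two stationary Gibbs solutions which have the
same law on $[0,T]$ but different two-time covariances. The convex set of
stationary Gibbs solutions is infinite dimensional.
\end{theorem}

The solutions of Proposition \ref{rho} change sign and are unbounded, so they
do not describe trajectories. We first derive bounded solutions from them.

\subsection{Bounded solutions}

Assume (B) and fix a bump $\chi$ supported in $[0,1]$. For $n\ge1$, let $\rho$
be given by Proposition \ref{rho}. Put $t_n=1/k_n$, and let
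$\m=k_n\,dt\otimes\mu$, a probability measure on
$[0,t_n]\times\mathbb C^{\mathbb N}$. Let $\mathcal T$ be the space of real
smooth cylindrical functions $f(t,u)$, bounded together with their
derivatives, such that $f(t_n,\cdot)=0$. All constants in this subsection are
independent of $n$.

\begin{lemma}\label{trunc}
For every $K>0$ there is a function $\tilde\rho$ with $|\tilde\rho|\le CK$ and
$\|\rho-\tilde\rho\|_{L^1(\m)}\le CK^{-3}$, such that
\[
 \Big|\int\tilde\rho\,\cD f\,d\m\Big|\le Ck_nK^{-3}\sup|f|,
 \qquad f\in\mathcal T .
\]
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(-2,2)$, with $0\le\varphi\le1$ and $\varphi=1$ on
$[-1,1]$. Put
\[
 K_N=K\tau_0^{n-N},\qquad \Phi_N=\prod_{l=n}^N\varphi(\rho_l/K_l),\qquad
 \tilde\rho=\sum_{N\ge n}\Phi_N\rho_N .
\]
Then $|\tilde\rho|\le2\sum K_N\le CK$.

Let $\Omega_N=\{|\rho_N|>K_N\}$. Since $\tau^4=\tau_0^4\lambda$, Chebyshev's
inequality gives $\m(\Omega_N)\le CK^{-4}\lambda^{n-N}$. We have
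$\tilde\rho=\rho$ outside $\bigcup\Omega_N$, and
$|\rho-\tilde\rho|\le\sum|\rho_N|$, which is bounded in $L^4$. The $L^1$ bound
follows from H\"older's inequality. The same inequality gives, for $|l-N|\le1$,
\begin{equation}\label{bad}
 \int_{\Omega_l}(|r_N|+|\cD\rho_N|)\,d\m
 \le Ck_N\tau^{n-N}K^{-3}\lambda^{3(n-N)/4}
 =Ck_nK^{-3}\tau_0^{n-N}.
\end{equation}

Summation by parts yields
\[
 \cD\sum_{N\le J}\Phi_N\rho_N
 =\Phi_Jr_J+\sum_{N<J}(\Phi_N-\Phi_{N+1})r_N+\sum_{N\le J}\rho_N\,\cD\Phi_N .
\]
In the first sum, $|\Phi_N-\Phi_{N+1}|\le1_{\Omega_{N+1}}$. In the second,
$\cD\Phi_N$ vanishes unless $|\rho_N|\le2K_N$, so
\[
 \sum_N|\rho_N\,\cD\Phi_N|
 \le C\sum_l1_{\Omega_l}|\cD\rho_l|\sum_{N\ge l}\frac{K_N}{K_l}
 \le C\sum_l1_{\Omega_l}|\cD\rho_l| .
\]
By \eqref{bad}, both sums have norm at most $Ck_nK^{-3}$ in $L^1(\m)$.

It remains to treat $\Phi_Jr_J=\Phi_{J-2}r_J+(\Phi_J-\Phi_{J-2})r_J$. For large
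$J$ the first term is orthogonal to $f$, because $E_{J-2}r_J=0$. The second
tends to zero in $L^1(\m)$ by \eqref{bad}. We integrate by parts against $f$
and let $J\to\infty$.
\end{proof}

The next step uses the duality between uniqueness and approximation by smooth
functions; compare \cite{BC}.

\begin{proposition}\label{bdd}
Let $G$ be measurable, with $|G|\le1$. There is a real function $\psi$ with
$|\psi|\le1$ and $\psi(0)=0$ which satisfies \eqref{cont} on $[0,t_n]$ and
\[
 \int\psi\,G\,d\m\ge C^{-1}\Big|\int\rho\,G\,d\m\Big|^{4/3}.
\]
\end{proposition}

\begin{proof}
Let $\eta_0$ be the distance in $L^1(\m)$ from $G$ to the subspace
$\cD\mathcal T$. By the Hahn--Banach theorem there is $\psi$ with $|\psi|\le1$
which annihilates $\cD\mathcal T$ and satisfies $\int\psi G\,d\m=\eta_0$. The
first property means that $\psi$ has a weakly continuous version which
satisfies \eqref{cont} with zero initial value. We must show that
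$|\int\rho G\,d\m|\le C\eta_0^{3/4}$.

Let $\eta>\eta_0$ and take $f\in\mathcal T$ with
$\|\cD f-G\|_{L^1(\m)}\le\eta$. Along the paths of any Gibbs solution,
\[
 |f(t,u(t))|=\Big|\int_t^{t_n}\cD f(s,u(s))\,ds\Big|
 \le t_n+\int_0^{t_n}|\cD f-G|(s,u(s))\,ds .
\]
The last integral has expectation at most $t_n\eta$. Hence
$\m(|f|>2t_n)\le\eta$.

Choose a smooth function $\theta$, constant near $\pm\infty$, with
$\theta(r)=r$ for $|r|\le2t_n$, $|\theta|\le3t_n$ and $0\le\theta'\le1$. Then
$\tilde f=\theta(f)$ belongs to $\mathcal T$. Since
$\cD\tilde f=\theta'(f)\cD f$, we have $\|\cD\tilde f-G\|_{L^1(\m)}\le2\eta$.
Write
\[
 \rho G=(\rho-\tilde\rho)G+\tilde\rho\,(G-\cD\tilde f)+\tilde\rho\,\cD\tilde f .
\]
Lemma \ref{trunc} gives $|\int\rho G\,d\m|\le C(K^{-3}+K\eta)$. Take
$K=\eta^{-1/4}$ and let $\eta\downarrow\eta_0$.
\end{proof}

\subsection{Branching from almost every datum}

\begin{proof}[Proof of Theorem \ref{T3}(a)]
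Fix $T>0$. For a Gibbs solution $P$ on $[0,T]$, let $U(P)$ be the set of $\xi$
such that $P_\xi$ is a Dirac mass. The set associated with a countable mixture
is contained, up to a null set, in the set associated with each component.
Mixing a minimizing sequence, we find $P^T$ which minimizes $\mu(U(P))$. Then
$U=U(P^T)$ is contained, up to a null set, in $U(P)$ for every $P$. We claim
that $\mu(U)=0$.

Suppose not. For $n$ with $t_n<T$, take
$G=1_U\operatorname{sgn}\Re u_n$. The norms $\|\rho(t)\|$ are bounded
uniformly in $n$ and $t$, and $E_{n-1}1_U\to1_U$ in $L^2(\mu)$. Since
$E_n\rho=\chi(k_nt)\Re u_n$, we get
\[
 \int\rho\,G\,d\m\longrightarrow
 \frac{\mu(U)}{\sqrt\pi}\int\chi(t)\,dt>0\qquad(n\to\infty).
\]
So the functions $\psi$ of Proposition \ref{bdd} satisfy
\begin{equation}\label{liminf}
 \liminf_{n\to\infty}\int\psi\,G\,d\m>0 .
\end{equation}

The functions $1\pm\psi(t)$ are bounded probability densities which satisfy
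\eqref{cont}. The superposition principle gives laws $P^\pm$ on solutions with
these marginals, and both start from $\mu$. Their average $\bar P$ is a Gibbs
solution on $[0,t_n]$, which extends to $[0,T]$ by gluing. Thus $\bar P_\xi$ is
a Dirac mass for almost every $\xi\in U$, and then $P_\xi^+=P_\xi^-$.

It follows that $1_U(u(0))\operatorname{sgn}\Re u_n(t)$ has the same
expectation under $P^+$ and $P^-$. On the other hand, the expectations of
$G(u(t))$ differ by $2\langle\psi(t),G\rangle$. Hence, for $t\le t_n$ and any
$h\in FC_b^\infty$,
\[
 |\langle\psi(t),G\rangle|\le\E_{\bar P}\big|1_U(u(t))-1_U(u(0))\big|
 \le2\|1_U-h\|_1+t_n\|Lh\|_1 .
\]
We let $n\to\infty$ and then $h\to1_U$ in $L^1(\mu)$. This contradicts
\eqref{liminf} and proves the claim.

Let $\hat P^T$ be the periodization of $P^T$. It has a gluing time which is
uniform in $[0,T]$ and independent of $u(0)$. Given that this time is $s$, and
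given the path on $[0,s]$, the next segment has law $P^T_{u(s)}$. This is
almost surely not a Dirac mass. By Fubini's theorem, the restriction of
$\hat P^T_\xi$ to $[0,2T]$ is not a Dirac mass for almost every $\xi$. The
mixture $P=\sum_{j\ge1}2^{-j}\hat P^{1/j}$ has the required property.
\end{proof}

\subsection{Stationary solutions with different laws}

We now correlate the branch taken in the future with the branch taken in the
past.

\begin{proof}[Proof of Theorem \ref{T3}(b)]
Glue two copies of the solution of part (a) at time $T$, and call $P'$ the
resulting Gibbs solution on $[0,4T]$. For almost every $\xi$, under $P'_\xi$
the path on $[T,2T]$ is not determined by the path on $[0,T]$. So there are a
real coordinate $\phi$ and a rational $t_*\in(T,2T)$ such that $\phi(u(t_*))$
is not determined by $u|_{[0,T]}$.

Let $\check P'$ be the time reversal of $P'$. The same holds for it, with a
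coordinate $\check\phi$ and a time $-\check t_*\in(-2T,-T)$. There are
countably many choices, so one choice of $(\phi,t_*,\check\phi,\check t_*)$
works for all $\xi$ in a set $U$ with $\mu(U)>0$. Put
\begin{gather*}
 H=\tfrac12\Big(\tanh\phi(u(t_*))
   -\E_{P'}\big[\tanh\phi(u(t_*))\,\big|\,u|_{[0,T]}\big]\Big),\\
 h_\xi(t)=\E_{P'_\xi}\big[H\,\phi(u(t))\big].
\end{gather*}
Define $\check H$ in the same way from the past, and let
$\check h_\xi(t)=\E_{\check P'_\xi}[\check H\,\check\phi(u(-t))]$. For almost
every $\xi$ these functions are continuous on $[0,4T]$. Since $\tanh$ is
strictly increasing, $h_\xi(t_*)>0$ and $\check h_\xi(\check t_*)>0$ for almost
every $\xi\in U$.

Titchmarsh's theorem \cite{Ti} states that if the convolution of two
integrable functions on $(0,\ell)$ vanishes on $(0,\ell)$, then they vanish
almost everywhere on intervals $(0,\ell_1)$ and $(0,\ell_2)$ with
$\ell_1+\ell_2\ge\ell$. As $t_*+\check t_*<4T$, the function
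$\check h_\xi*h_\xi$ is not identically zero on $(0,4T)$. So there is a
rational $\ell\in(0,4T)$ such that
\[
 \alpha(\xi)=\operatorname{sgn}(\check h_\xi*h_\xi)(\ell)
\]
is non-zero on a set of positive measure.

For $j=0,1$ define a law on $[-4T,4T]$ by
\[
 P^{(j)}=\int\big(1+j\,\alpha(\xi)\check HH\big)\,
 \check P'_\xi\otimes P'_\xi\ \mu(d\xi).
\]
The variables $H$ and $\check H$ are bounded by $1$ and conditionally centred.
Hence $P^{(j)}$ is a probability measure whose restrictions to $[-4T,T]$ and
to $[-T,4T]$ do not depend on $j$. In particular, it is a Gibbs solution. Let
$\hat P^{(j)}$ be its periodization.

Consider a time window of length at most $4T$. If it contains no midpoint of a
segment, it lies in the second half of one segment and the first half of the
next. Its law then does not depend on $j$. The same is true if it contains a
midpoint and has length $T$. Thus $\hat P^{(0)}$ and $\hat P^{(1)}$ agree on
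$[0,T]$.

For a window of length $\ell$, we integrate over the position of the midpoint
and find
\[
 \big(\E_{\hat P^{(1)}}-\E_{\hat P^{(0)}}\big)
 \big[\check\phi(u(0))\,\phi(u(\ell))\big]
 =\frac1{8T}\int\big|(\check h_\xi*h_\xi)(\ell)\big|\,\mu(d\xi)>0 .
\]

Finally, consider the linear span of the differences of stationary Gibbs
solutions. The elements whose restriction to $[-T/2,T/2]$ vanishes form a
subspace, which is non-zero for every $T$ by what we have proved. These
subspaces decrease to $\{0\}$ as $T\to\infty$. This is impossible in finite
dimension.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AC} S. Albeverio, A.B. Cruzeiro, Global flows with invariant (Gibbs)
measures for Euler and Navier--Stokes two dimensional fluids,
\emph{Comm. Math. Phys.} 129 (1990).

\bibitem{AF} S. Albeverio, B. Ferrario, Uniqueness results for the generators
of the two-dimensional Euler and Navier--Stokes flows,
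\emph{J. Funct. Anal.} 193 (2002).

\bibitem{AFH} S. Albeverio, M. Ribeiro de Faria, R. H{\o}egh-Krohn, Stationary
measures for the periodic Euler flow in two dimensions,
\emph{J. Stat. Phys.} 20 (1979).

\bibitem{AT} L. Ambrosio, D. Trevisan, Well-posedness of Lagrangian flows and
continuity equations in metric measure spaces, \emph{Anal. PDE} 7 (2014);
arXiv:1402.4788.

\bibitem{BMEG} D. Bandak, A.A. Mailybaev, G.L. Eyink, N. Goldenfeld,
Spontaneous stochasticity amplifies even thermal noise to the largest scales of
turbulence in a few eddy turnover times, arXiv:2401.13881.

\bibitem{BFM} D. Barbato, F. Flandoli, F. Morandin, Energy dissipation and
self-similar solutions for an unforced inviscid dyadic model,
\emph{Trans. Amer. Math. Soc.} 363 (2011).

\bibitem{Be} Yu.M. Berezanskii, \emph{Expansions in Eigenfunctions of
Selfadjoint Operators}, Amer. Math. Soc., 1968.

\bibitem{BF} H. Bessaih, B. Ferrario, Invariant Gibbs measures of the energy
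for shell models of turbulence; the inviscid and viscous cases,
arXiv:1103.2151.

\bibitem{BF2} H. Bessaih, B. Ferrario, 2D hydrodynamical systems: invariant
measures of Gaussian type, arXiv:1110.1887.

\bibitem{BC} F. Bouchut, G. Crippa, Uniqueness, renormalization, and smooth
approximations for linear transport equations,
\emph{SIAM J. Math. Anal.} 38 (2006).

\bibitem{BCD} E. Bru\'e, M. Colombo, C. De Lellis, Positive solutions of
transport equations and classical nonuniqueness of characteristic curves,
\emph{Arch. Ration. Mech. Anal.} 240 (2021).

\bibitem{CLT} P. Constantin, B. Levant, E.S. Titi, Regularity of inviscid shell
models of turbulence, \emph{Phys. Rev. E} 75 (2007).

\bibitem{Fl} F. Flandoli, Weak vorticity formulation of 2D Euler equations with
white noise initial condition, \emph{Comm. Partial Differential Equations} 43
(2018).

\bibitem{G} E.B. Gledzer, System of hydrodynamic type admitting two quadratic
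integrals of motion, \emph{Sov. Phys. Dokl.} 18 (1973).

\bibitem{GP} F. Grotto, G. Peccati, Infinitesimal invariance of completely
random measures for 2D Euler equations, arXiv:2110.05206.

\bibitem{GuP} M. Gubinelli, N. Perkowski, The infinitesimal generator of the
stochastic Burgers equation, \emph{Probab. Theory Related Fields} 178 (2020).

\bibitem{J} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University
Press, 1997.

\bibitem{Kim} T. Kim, Finite-time blowup in the inviscid GOY and Sabra models,
arXiv:2611.32870.

\bibitem{Sabra} V.S. L'vov, E. Podivilov, A. Pomyalov, I. Procaccia,
D. Vandembroucq, Improved shell model of turbulence,
\emph{Phys. Rev. E} 58 (1998).

\bibitem{Ma} A.A. Mailybaev, Spontaneous stochasticity of velocity in
turbulence models, arXiv:1504.00575.

\bibitem{MS} S. Modena, L. Sz\'ekelyhidi Jr., Non-uniqueness for the transport
equation with Sobolev vector fields, \emph{Ann. PDE} 4 (2018).

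\bibitem{Mo} A. Montagnani, A stationary solution for the mixed turbulence
shell model, arXiv:2009.07952.

\bibitem{OY} K. Ohkitani, M. Yamada, Temporal intermittency in the energy
cascade process and local Lyapunov analysis in fully developed model
turbulence, \emph{Progr. Theoret. Phys.} 81 (1989).

\bibitem{Ti} E.C. Titchmarsh, The zeros of certain integral functions,
\emph{Proc. London Math. Soc.} (2) 25 (1926).

\end{thebibliography}

\end{document}
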